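\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\times}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{The depth of local minima in the width complexes for knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zupan showed that the width complex of every knot has infinitely many local minima. We ask how far the width must rise before one can get from such a position to a thinner one. For every knot we find local minima, with arbitrarily many maxima $b$, for which it must rise by at least $4b-C$, where $C$ depends only on the knot. For the unknot, 2-bridge knots, torus knots and their iterated cables, this is optimal up to the constant: any position can be carried to thin position while the width rises by at most $4b+2$ and the trunk by at most $2$. The bound on trunk is sharp.
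\end{abstract}

\maketitle

\section{Introduction}
In \cite{complex}, Schultens organizes the Morse positions of a knot into a complex whose edges record the elementary isotopies that change Gabai's width \cite{gabai}. Answering questions of Schultens and of Scharlemann \cite[Question 3.5]{survey}, Zupan \cite{zupan} proves that this complex has infinitely many local minima for every knot, including the unknot. Define the \emph{depth} $d(k)$ of a position $k$ to be the amount by which the width must be allowed to exceed $w(k)$ in order to reach a thinner position. Zupan's theorem says that depth can be positive. His examples are connected sums with one fixed position of the unknot, which can be undone at a fixed cost, so their depths are bounded. This leaves two questions. \\

\noindent \textbf{Question A.} \emph{Does every knot, in particular the unknot, have local minima of arbitrarily large depth?} \\

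\noindent \textbf{Question B.} \emph{How much extra width is enough to untangle a given position of the unknot?} \\

Certain knots have unstabilized non-minimal bridge positions \cite{ozawatakao}, even with arbitrarily many bridges \cite{jkot}. When such a position is strongly irreducible it is deep, since one can leave it only by stabilizing. However, nothing of this kind exists for the unknot, 2-bridge knots or torus knots \cite{otal1,otal2,ozawa}. For crossing number in place of width, Lunel, de Mesmay and Spreer \cite{split} obtain unbounded barriers for split links. As for Question B, a position of the unknot with $b$ maxima can be pulled into bridge position and then simplified by Otal's theorem. This route passes through width $2b^2$, which can be quadratic in the original width. There are also stronger notions of local thinness, due to Hayashi--Shimokawa \cite{hs} and Heath--Kobayashi (see \cite[Section 7.3]{hrs}), under which the unknot can always be simplified, but they do not address the width along the way. Scharlemann remarks on this lack of control in \cite[Section 4]{survey}. \\

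We answer both questions. Write $b(k)$ for the number of maxima of $k$, and $\tr(k)$ for its trunk \cite{trunk}, the largest number of points of $k$ in a regular level. \\

\noindent \textbf{Theorem \ref{deep}.} \emph{For every knot $K$ there are a constant $C$ and local minima $k$, with $b(k)$ arbitrarily large, such that $d(k)\geq 4b(k)-C$. Every path from such a $k$ to a position of smaller width or smaller trunk reaches trunk at least $\tr(k)+2$.} \\

\noindent \textbf{Theorem \ref{upper}.} \emph{Let $K$ be the unknot, a 2-bridge knot, a torus knot, or an iterated cable of one of these. Every position $k$ of $K$ is joined to a thin position by a path along which}
\[ w\leq w(k)+4b(k)+2,\qquad \tr\leq \tr(k)+2,\qquad b\leq b(k)+1.\]

Thus for these knots the greatest depth of a position with at most $b$ maxima is $4b+O(1)$. Since $w(k)\geq 6b(k)-4$, the quadratic bound above is replaced by the linear bound $(5w(k)+14)/3$. Theorem \ref{upper} comes from a monotonic simplification theorem, in the spirit of Birman--Menasco \cite{bm} and Dynnikov \cite{dynnikov}. Question 13 of \cite{complex} asks for a decreasing path from any position to a thin one, and Zupan's examples show that there need not be one. We prove that for the knots above there always is, once we allow one further kind of move, which does not change the width.

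\section{Definitions}
Fix a Morse function $h$ on $S^3$ with two critical points. After deleting these and rescaling, we regard $h$ as the projection $S^2\X\R\to\R$. A \emph{position} of a knot $K$ is a smooth representative $k\subset S^2\X \R$ such that $h|_k$ is Morse with distinct critical values. Choose one level sphere between each two consecutive critical values and count its intersections with $k$. The \emph{width} $w(k)$ is the sum of these $2b(k)-1$ numbers, and $\tr(k)$ is their maximum. The least width of a position of $K$ is $w(K)$, and a position attaining it is \emph{thin}.

A regular level is \emph{thick} if the nearest critical point below it is a minimum and the nearest above it is a maximum, and \emph{thin} if the reverse holds. A position without thin levels is a \emph{bridge position}. It is \emph{minimal} if no position of $K$ has fewer maxima.

Let $I(k)$ be the number of pairs consisting of a maximum of $k$ and a higher minimum. The ordering with all minima first gives width $2b(k)^2$, and moving a maximum just below a minimum subtracts $4$. This gives the known formula (see \cite{cable})
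\begin{equation}\label{formula}
w(k)=2b(k)^2-4I(k).
\end{equation}
If some regular level meets $k$ in $2m$ points, the sum defining $w(k)$ contains the terms $2,4,\dots,2m,\dots,4,2$ and $2(b(k)-m)$ others. Hence
\begin{equation}\label{peak}
w(k)\geq 2m^2+4(b(k)-m)\geq 2m^2.
\end{equation}

A regular level $A$ cuts $S^3$ into two balls. An \emph{upper} (\emph{lower}) \emph{bridge disk} at $A$ is a disk in the upper (lower) ball whose interior misses $k\cup A$ and whose boundary consists of an arc of $k$ and an arc in $A$. It is \emph{strict} if its arc of $k$ has just one critical point and meets no thin level, and $h$ has no critical points in its interior. A \emph{reducing pair} at $A$ consists of an upper and a lower bridge disk that are disjoint or meet in a single point, which lies on $k$.

Finally, $K$ is \emph{mp-small} if its exterior contains no essential meridional planar surface. Equivalently, if a sphere $P$ meets $K$ transversely in a nonempty set and $P\setminus K$ is incompressible in $S^3\setminus K$, then $P$ bounds a ball meeting $K$ in one unknotted arc. We use the following results.
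\begin{enumerate}
\item[(F1)] If $K$ is mp-small, its minimal bridge positions are thin \cite{thomps}.
\item[(F2)] The unknot, 2-bridge knots \cite{ht} and torus knots \cite{tsau} are mp-small, and their non-minimal bridge positions are stabilized, that is, admit a Type I move as defined below \cite{otal1,otal2,ozawa}. A cable of a knot with both properties again has both \cite{cable}.
\item[(F3)] A 2-strand cable of a nontrivial knot $J$ has width $4w(J)$ \cite{cable}. The $(n,n+1)$-torus knot has bridge number $n$ \cite{schubert}, so by (F1) and (F2) its 2-strand cables have width $8n^2$ for $n\geq 2$.
\item[(F4)] In a compact connected orientable 3-manifold with no sphere in its boundary, every properly embedded arc is homotopic rel endpoints to one whose exterior has incompressible boundary. This is part of Myers' theorem \cite[Theorem 1.1]{myers}.
\end{enumerate}

\section{Depth in the width complex of $K$}
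The vertices of the \emph{width complex} $\Gamma$ are the positions of $K$, where two are identified if an isotopy of $S^3$ carries one to the other and matches up their thick and thin levels. A strict reducing pair at a thick level allows us to cancel a minimum with a maximum if the disks meet (a \emph{Type I move}), or to lift a minimum above a maximum if they do not (a \emph{Type II move}). These moves are the directed edges of $\Gamma$. They decrease $w$ and increase neither $b$ nor $\tr$. A vertex with no outgoing edge is a \emph{local minimum}. Paths may traverse edges in either direction.

A generic isotopy gives a path in $\Gamma$. Births, deaths and exchanges of a maximum with a minimum give edges, and exchanging two maxima or two minima does not change the vertex. In particular, $\Gamma$ is connected \cite{complex}.

\begin{defn}
If $k$ is not thin, its \emph{depth} $d(k)$ is the least $d\geq 0$ such that some path from $k$ to a position of smaller width has $w\leq w(k)+d$ at every vertex.
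\end{defn}

A position of positive depth is a local minimum. To bound depth from below, we look for a level that survives along paths.

\begin{defn}
A regular level $A$ of $k$ is \emph{rigid} if $|A\cap k|=\tr(k)$ and there is no reducing pair at $A$, strict or not.
\end{defn}

A rigid level is thick, so having one is a property of the vertex of $\Gamma$.

\begin{lemma}\label{persist}
Suppose that $k$ has a rigid level, $k'$ is adjacent to $k$ in $\Gamma$, and $\tr(k')\leq\tr(k)$. Then $\tr(k')=\tr(k)$ and $k'$ has a rigid level.
\end{lemma}
\begin{proof}
After shrinking the two strict disks that define the edge, we may assume that the move is supported in a slab $S^2\X(s,t)$ containing just two critical points of the wider position. Let $A$ be the rigid level of $k$. We claim that $A$ does not lie between two critical points of $k$ in the slab. If $k$ is the wider position, the level between them has a reducing pair. If $k$ is the result of a Type II move, the level between them is thin. If $k$ is the result of a Type I move, it has no critical points in the slab.

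We may therefore move $A$ out of the slab without crossing a critical level of $k$. The move then changes the tangles on the two sides of $A$ only by isotopy rel $A$, so $k'$ has no reducing pair at $A$. Finally, $\tr(k')\geq|A\cap k'|=\tr(k)$.
\end{proof}

\section{Deep local minima in the width complex of an arbitrary knot}
Following \cite{zupan}, we build positions from knotted bands placed side by side, and we rule out reducing pairs by completing a band to a cable knot in thin position. The difference is that we close up the bands with an essential tangle that does not depend on how they are knotted. This yields a rigid level containing all but a bounded number of the bridges.

For $n\geq 2$, take a narrow M\"obius band along an $n$-bridge position of the $(n,n+1)$-torus knot, so that its boundary $L_n$ is in bridge position with $2n$ maxima. By (F3), this position of $L_n$ is thin. Cut off the top of the M\"obius band at a level just below the two highest maxima of $L_n$. What remains is a knotted band $F_n$, whose two long edges have $2n$ minima and $2n-2$ maxima in all.

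Let $A=h^{-1}(-1)$ and $B=h^{-1}(0)$. Choose disjoint disks $\Delta_1,\Delta_2\subset S^2$, and set $Q_1=\Delta_1\X[-3,0]$ and $Q_2=\Delta_2\X[-2,0]$. Place a copy of $F_2$ in $Q_1$, with its ends in $B$ and with all critical points of its long edges below height $-2$. Place $F_n$ in $Q_2$, with the minima of its long edges below $A$, the maxima above $A$, and its ends at two arcs of $B$ that do not depend on $n$. Let $X_n$ be the union of the four long edges. It has eight endpoints, all in $B$.

\begin{lemma}\label{lid}
For every knot $K$ there is a union $U$ of four arcs in the ball above $B$ such that
\begin{enumerate}
\item $U\cup X_n$ is a knot of type $K$ for every $n$, and
\item $B\setminus U$ is incompressible in the complement of $U$ in that ball.
\end{enumerate}
\end{lemma}
\begin{proof}
Put a copy of $K$ above $B$. Using three fixed bands above $B$, extend the bands in $Q_1$ and $Q_2$ to one long band that starts on $K$, runs through $Q_1$ and then $Q_2$, and has a free end above $B$. Pushing a finger of $K$ along this band gives a knot $U_0\cup X_n$ of type $K$, where $U_0$ consists of four arcs independent of $n$.

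Let $M$ be the exterior of $Q_1\cup Q_2\cup U_0$. Its boundary is connected and has genus three. By (F4) there is an arc $\gamma$ in $M$, from the bottom of $Q_1$ to the bottom of $Q_2$, whose exterior $M'$ has incompressible boundary. Thickening $\gamma$ to a 1-handle joins $Q_1$ and $Q_2$ into a ball. The ball below $B$ is also obtained from $Q_1\cup Q_2$ by attaching a 1-handle, and we may take the attaching disks to be the same. So the identity on $Q_1\cup Q_2$ extends, first over the 1-handles and then over the complementary balls, to an orientation-preserving diffeomorphism $\psi$ of $S^3$ taking the first ball to the second.

Let $U=\psi(U_0)$. Since $\psi$ fixes $X_n$, (1) holds. The exterior of $U$ in the ball above $B$ is homeomorphic to $M'$. Its boundary is the union of the 8-holed sphere in $B$ and four annuli. Every essential curve in the 8-holed sphere is therefore essential in this boundary, and (2) follows.
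\end{proof}

Fix such a $U$ in general position with respect to $h$, and put
\[ k_n=U\cup X_n,\qquad m=2n+2.\]
From the bottom up to $B$, the level spheres meet $k_n$ in
\[ 2,4,6,8,6,\;\; 4,6,\dots,2m-2,2m,2m-2,\dots,8 \]
points, the value $2m$ occurring at $A$. Above $B$ the numbers do not depend on $n$. Hence there is a constant $C_0$ such that, for all large $n$,
\begin{equation}\label{count}
\tr(k_n)=2m\qquad\text{and}\qquad w(k_n)=2m^2+C_0.
\end{equation}

\begin{lemma}\label{rigid}
For large $n$, the level $A$ is rigid for $k_n$.
\end{lemma}
\begin{proof}
Suppose that $(D_+,D_-)$ is a reducing pair at $A$, with $D_+$ the upper disk. \\

\textbf{Claim 1}: We may assume that $D_+$ lies between $A$ and $B$. Let $W$ be the ball above $A$ and $\tau=k_n\cap W$. Since $\tau$ has no closed component, $W\setminus\tau$ is irreducible. Between $A$ and $B$, the tangle $\tau$ consists of eight monotone arcs and some arcs with both ends in $A$. The complement of the eight monotone arcs in this slab deformation retracts to $B\setminus\tau$. Together with Lemma \ref{lid}, this shows that $B\setminus\tau$ is incompressible in $W\setminus\tau$.

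Let $N$ be a regular neighborhood of $D_+$ in $W$. Its frontier is a disk in $W\setminus\tau$ with boundary in $A$. By an innermost circle argument, an isotopy of $W$ fixing $A\cup\tau$ moves this disk off $B$. The sphere $B$ meets four components of $\tau$ and $N$ meets only one, so $B$ is not inside $N$. Thus $N$ is now disjoint from $B$, which proves the claim. \\

\textbf{Claim 2}: The arcs of $k_n$ in $\pd D_+$ and $\pd D_-$ lie in $Q_2$. For $D_+$ this follows from Claim 1, because the strands in $Q_1$ are monotone between $A$ and $B$. For $D_-$ it holds because each of the two arcs of $k_n\cap Q_1$ below $A$ is tied in a trefoil, and so has no bridge disk. \\

Now erase $U$ and the strands in $Q_1$, and restore the top of the M\"obius band above $Q_2$. We obtain $L_n$ in thin position, with thick level $A$, and $(D_+,D_-)$ is still a reducing pair. In a bridge position, a bridge disk can be made strict by an isotopy rel $A$ that creates no critical points on the knot \cite[Lemma 3.2]{survey}. So a Type I or Type II move lowers the width of $L_n$, a contradiction.
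\end{proof}

\begin{thm}\label{deep}
For every knot $K$ there are a constant $C$ and local minima $k$, with $b(k)$ arbitrarily large, such that $d(k)\geq 4b(k)-C$. Every path from such a $k$ to a position of smaller width or smaller trunk reaches trunk at least $\tr(k)+2$.
\end{thm}
\begin{proof}
Take $n$ so large that (\ref{count}) holds, $2m^2>w(K)$ and $4m>C_0$. Let $\mathcal C$ be the set of vertices that can be reached from $k_n$ through vertices of trunk at most $2m$. By Lemmas \ref{rigid} and \ref{persist}, every vertex of $\mathcal C$ has trunk exactly $2m$. Let $k\in\mathcal C$ have least width. By (\ref{peak}) and (\ref{count}),
\[ 2m^2\leq 2m^2+4(b(k)-m)\leq w(k)\leq 2m^2+C_0 .\]
So $k$ is not thin, and $4m\leq 4b(k)\leq 4m+C_0$.

A path from $k$ to a position of smaller width or smaller trunk must leave $\mathcal C$. It therefore contains a vertex of trunk at least $2m+2$, which by (\ref{peak}) has width at least $2(m+1)^2$. Hence
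\[ d(k)\geq 4m+2-C_0\geq 4b(k)+2-2C_0 .\]
The middle term is positive, so $k$ is a local minimum.
\end{proof}

\section{Pass moves}
We turn to the upper bound. The move below is a version for Morse positions of the classical pass move on diagrams. It is related to the exchange move of \cite{bm} and to the disk slides of \cite{cable}.

\begin{defn}
An \emph{underpass} of a position $k$ is a subarc $\alpha$ that contains no critical point of $h|_k$, is embedded in $S^2$ by the projection, and has no point of $k$ directly below it. A \emph{pass move} replaces an underpass $\alpha$ by an arc $\alpha'$ that agrees with $\alpha$ near its ends and is an underpass of the resulting position, or does the same with ``above'' in place of ``below''. Positions are \emph{pass equivalent} if they are related by pass moves and height-preserving isotopies.
\end{defn}

Pass equivalent positions have their maxima at the same heights, and likewise their minima. So they have the same $w$, $b$ and $\tr$.

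\begin{lemma}\label{finger}
If $k$ and $k'$ are pass equivalent, they are joined by a path in $\Gamma$ along which $w\leq w(k)+4b(k)+2$, $\tr\leq\tr(k)+2$ and $b\leq b(k)+1$.
\end{lemma}
\begin{proof}
It suffices to treat one move on an underpass. Parametrize $\alpha$ and $\alpha'$ as $(p(s),s)$ and $(p'(s),s)$ for $s\in[s_0,s_1]$, and choose a height $t_0$ below $k$. If $\eta(s)\leq s$, with equality near the ends, then the arc $(p(s),\eta(s))$ is embedded and misses the rest of $k$. The same holds for $p'$.

Deform $\eta$ from the identity, creating just one maximum and one minimum, until $\eta(s)<t_0$ wherever $p(s)\neq p'(s)$. This isotopes $k$ and $k'$ to positions that agree above $t_0$. Below $t_0$ each consists of a single arc with one minimum. Any two such arcs with the same ends are isotopic through such arcs, since the braiding of the two legs can be combed off at the bottom.

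Throughout, the original critical points stay fixed, and there is at most one extra maximum and one extra minimum. The moving arc meets each regular level in at most two more points than $\alpha$ does. Also $I\geq I(k)$, so (\ref{formula}) gives $w\leq 2(b(k)+1)^2-4I(k)=w(k)+4b(k)+2$.
\end{proof}

To find pass moves, we allow height functions with disconnected levels and then reimbed in $S^2\X\R$, preserving height. Disconnected levels play a similar role in \cite{hs}, and height-preserving reimbedding is used in \cite{planar}.

Let $f$ be a Morse function on $S^3$, with $n_i$ critical points of index $i$. We say that $f$ has \emph{genus zero} if $n_0-n_1=1$. Call a critical point \emph{low} if its index is $0$ or $1$, and \emph{high} otherwise. We use upward gradient-like vector fields $v$ for $f$, in the sense of \cite{milnor}. The fields considered for a given $f$ will all agree near its critical points. A \emph{section} for $v$ is a sphere $\Sigma$ bounding a ball $H$ that contains exactly the low critical points, with $v$ pointing out of $H$ along $\Sigma$. We call $v$ \emph{good} if it has a section.

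For $f$ of genus zero, $v$ is good if and only if no orbit runs from a high point to a low one. This condition is clearly necessary. If it holds, then by the rearrangement theorem \cite[Theorem 4.1]{milnor}, $v$ is also gradient-like for a function in which all low points lie below all high points. The sublevel set containing just the low points is a connected handlebody of Euler characteristic $n_0-n_1=1$, hence a ball.

Suppose that $v$ is good. Let $G^-$ be the union of the orbits that stay in $H$, let $G^+$ be the union of those that stay outside $H$, and put $G=G^-\cup G^+$. This is a compact graph. It consists of the critical points, the two orbits entering each point of index $1$, and the two orbits leaving each point of index $2$. The orbit of any $x\notin G$ crosses $\Sigma$ at exactly one point $\pi(x)$. Identifying $\Sigma=\pd H$ with $S^2$ as an oriented surface, we obtain an embedding
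\[ \Phi:S^3\setminus G\to S^2\X\R,\qquad \Phi(x)=(\pi(x),f(x)).\]

Let $k$ be a knot missing $G$ such that $f|_k$ is Morse with distinct critical values. We call the position $\Phi(k)$ the \emph{shadow} of $k$. Any two sections are identified by the flow, and orientation-preserving diffeomorphisms of $S^2$ are isotopic to the identity. So the shadow is well defined up to height-preserving isotopy. It also changes only by such an isotopy under a small perturbation of $v$, because $\Sigma$ remains a section and the orbits through the compact set $k$ still cross it.

By an \emph{$f$-isotopy} of $k$ we mean an isotopy that avoids the critical points of $f$ and moves each point within its level of $f$. Any knot missing the critical points can be moved off $G$ by a small $f$-isotopy, since the edges of $G$ are transverse to the levels.

\begin{lemma}\label{shadow}
Let $f$ have genus zero. The pass equivalence class of the shadow depends neither on the good field $v$ nor on the choice of a knot missing $G$ in the $f$-isotopy class of $k$.
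\end{lemma}
\begin{proof}
\textbf{Claim 1}: For fixed $v$, the shadows of $f$-isotopic knots $k_0,k_1$ missing $G$ are pass equivalent. Perturb $v$ so that every edge of $G^-$ starts at a point of index $0$ and every edge of $G^+$ ends at a point of index $3$. A generic $f$-isotopy $k_t$ meets $G$ at finitely many times. At each of them it crosses one edge transversely, at a single point $x$ that is not critical for $f|_{k_t}$. Between these times the shadow moves by a height-preserving isotopy.

Consider a crossing, say with $x\in G^-$. The backward orbit of $x$ lies in $G$, so it meets $k_t$ only at $x$. It converges to a source of $v$, so the backward orbits of nearby points stay close to it. We may assume that the knots just before and just after the crossing differ only in short arcs $\alpha$ and $\alpha'$ near $x$. By transversality $k_t$ is not tangent to $v$ at $x$, so each of these arcs is nowhere tangent to $v$ and meets each orbit at most once. Moreover $f$ is monotone on each arc, and the backward orbits of its points do not meet its knot again. Thus $\Phi(\alpha)$ and $\Phi(\alpha')$ are underpasses, and the two shadows differ by a pass move. The case $x\in G^+$ is symmetric. \\

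\textbf{Claim 2}: The resulting class does not depend on $v$. Gradient-like fields form a convex set, so two good fields are joined by a generic path $v_t$. The orbits leaving high points meet a regular level surface in a finite set, and so do the orbits entering low points. Two finite sets in a surface remain disjoint in a generic one-parameter family. Hence every $v_t$ is good. By Claim 1, we may compute the class for $v_t$ from any representative missing the graph of $v_t$. That representative serves for all nearby parameters, with the same shadow up to height-preserving isotopy. So the class is locally constant in $t$, hence constant.
\end{proof}

We denote this class by $[k]_f$. We will use the freedom to change $f$ to simplify the foliation of a disk by its level curves.

\begin{defn}
A \emph{sliding disk} for $(k,f)$ is an embedded disk $D$, missing the critical points of $f$, whose boundary is the union of the arc $\alpha=D\cap k$ and an arc $\beta$, called its \emph{base}. We require that $g=f|_D$ satisfy the following.
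\begin{enumerate}
\item $dg\neq 0$ along $\pd D$, and $g$ is constant on $\beta$, with value a regular value of $f|_k$.
\item Each critical point of $f|_k$ in $\alpha$ is a local extremum of $g$, called a \emph{half-center}.
\item The critical points of $g$ are nondegenerate. Their values differ from one another, from $g(\beta)$, and from the critical values of $f$ and $f|_k$.
\end{enumerate}
An interior local extremum of $g$ is a \emph{center}.
\end{defn}

The usual way to remove a center, as in \cite{bridge}, is to push a ball and its contents past a saddle. This changes the heights of points of the knot. The next lemma instead changes $f$ in a thin neighborhood of the disk.

\begin{lemma}\label{center}
Let $f$ have genus zero, and let $D$ be a sliding disk for $(k,f)$ that has a center. Then there is a function $f'$ of genus zero, equal to $f$ near $k\cup\pd D$, such that $[k]_{f'}=[k]_f$ and $D$ is a sliding disk for $(k,f')$ with fewer centers.
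\end{lemma}
\begin{proof}
For a center $\mu$, let $E$ be the open disk formed by $\mu$ and the closed regular leaves that enclose $\mu$ and no other critical point. Points of $\pd D$ have neighborhoods meeting no closed leaf, so $\overline E$ lies in the interior of $D$. The frontier of $E$ contains exactly one critical point, a saddle $\sigma$. Either $E$ fills one of the four quadrants at $\sigma$ and its frontier is a single loop, or it fills two opposite quadrants and its frontier is a figure eight. \\

\textbf{Claim 1}: For some center, the frontier is a single loop. Suppose not. For each center, one loop of the figure eight bounds an open disk $E_1\subset D\setminus\overline E$, which fills just one quadrant at $\sigma$. Choose $\mu$ so that $E_1$ contains as few critical points as possible. Since $g$ is constant on the frontier of $E_1$, there is a center $\mu'\in E_1$, and its disk $E'$ lies in $E_1$. As $E'$ fills two quadrants at its saddle, that saddle is not $\sigma$. So the figure eight of $\mu'$ lies in $E_1$. Then $E_1'\subset E_1\setminus\{\mu'\}$, contrary to the choice of $\mu$. \\

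Fix such a center $\mu$. By symmetry, assume that it is a minimum of $g$. Let $\ell$ be the frontier of $E$ and let $c=g(\sigma)$. Given $v$, call a point \emph{drained} if its backward orbit, including the point itself, misses $k$ and converges to a point of index $0$. This is an open condition on the point and on $v$. \\

\textbf{Claim 2}: There is a good field $v$, with $G\cap k=\emptyset$, for which all of $\overline E$ is drained. For a generic field $\mu$ is drained, and hence so is $E\cap\{f\leq a\}$ for some $a$ slightly greater than $g(\mu)$.

Let $R$ be an annular neighborhood of $\ell$ in $f^{-1}(c)$ that misses $k$. For small $\delta>0$ the slab $f^{-1}[c-2\delta,c]$ is a product, and $R\X[c-2\delta,c]$ misses $k$ and contains $\overline E\cap\{f\geq c-2\delta\}$. The level circles of $E$ in this slab are cores of $R$. We may therefore choose the product coordinates so that $R=S^1\X[-1,1]$, with second coordinate $r$, and $E$ is given by $r=0$ for $c-2\delta\leq f\leq c-\delta$.

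Modify the field so that it is tangent to $E$ for $a\leq f\leq c-2\delta$, and so that on $R\X[c-2\delta,c]$ it equals
\[ \pd_f+\Lambda\,\rho(f)\,r\,\pd_r .\]
Here $\Lambda>0$, and $\rho\geq0$ is a nonzero bump function supported in $(c-2\delta,c-\delta)$. Below height $a$, the modification can be kept bounded and confined to an arbitrarily thin slab, so $E\cap\{f\leq a\}$ stays drained. By tangency $E\cap\{f\leq c-\delta\}$ is drained. So is a neighborhood of the circle $r=0$ at height $c-2\delta$, and this neighborhood can be chosen independently of $\Lambda$. For large $\Lambda$, the backward flow carries all of $R\X[c-\delta,c]$ into this neighborhood without leaving $R\X[c-2\delta,c]$. Thus $\overline E$ is drained. A small perturbation now makes $v$ good and $G$ disjoint from $k$. \\

Let $O$ be an open neighborhood of $\overline E$ in $S^3$ that consists of drained points and contains no critical point of $f$. Note that $O$ misses $k$. Choose a rectangular neighborhood $V\subset O\cap\operatorname{int}D$ of $\overline E$ in $D$ as follows. Its top is a level arc slightly above $c$ that runs around the outside of $\ell$. Its bottom is a level arc slightly below $c$ in the quadrant at $\sigma$ opposite $E$. Its sides are short arcs, transverse to the leaves, crossing the two separatrices of $\sigma$ that are not in $\ell$. The only critical points of $g$ in $V$ are $\mu$ and $\sigma$, and $g|_V$ attains its maximum only on the top. \\

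\textbf{Claim 3}: There is a smooth $u\geq0$, with compact support in the interior of $V$, such that $g+u$ has no critical points in $V$. Identify $V$ with $[0,1]^2$, with coordinates $(x,y)$ and top $y=1$. Then $\pd_yg>0$ along $\pd V$. For each $x_0$, the function $g(x_0,\cdot)$ has positive derivative near $0$ and $1$ and attains its maximum only at $1$. It therefore has a majorant $g(x_0,\cdot)+u_{x_0}$ with positive derivative, where $u_{x_0}\geq 0$ vanishes near $0$ and $1$. Take $u_0=u_1=0$. The inequality $\pd_yg(x,y)+u_{x_0}'(y)>0$ persists for $x$ near $x_0$. Combining the functions $u_{x_0}$ by a partition of unity in $x$ gives $u$. \\

Choose a collar $Y=V\X[-\eps_0,\eps_0]\subset O$, with coordinates $(p,z)$, that meets $D$ only in $V\X\{0\}$. Let $\phi(t)=\exp(-t^2/(1-t^2))$ for $|t|<1$, and $\phi(t)=0$ otherwise. Then $\phi(0)=1$, $\phi'(t)\neq0$ for $0<|t|<1$, and $\phi''\geq|\phi'|$ near $t=\pm1$. For $0<\eps<\eps_0$, define $f_\eps=f$ outside $Y$, and
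\[ f_\eps(p,z)=f(p,z)+\phi(z/\eps)\,u(p)\qquad\text{on } Y.\]

\textbf{Claim 4}: For small $\eps$, the Hessian at each critical point of $f_\eps$ in $Y$ is positive definite on some plane. It suffices to show that any sequence of critical points $(p_j,z_j)\in Y$ of $f_{\eps_j}$, with $\eps_j\to0$, has a subsequence with this property. Put $t_j=z_j/\eps_j$. Since $f$ has no critical points in $Y$, we have $|t_j|<1$, and we may assume that $p_j\to p$ and $t_j\to t$. At $(p_j,z_j)$,
\[ d_pf+\phi(t_j)\,du=0,\qquad \pd_zf+\eps_j^{-1}\phi'(t_j)\,u=0 .\]
By the first equation, $p$ is a critical point of $g+\phi(t)u$. Claim 3 then gives $t\neq0$. It also gives $u(p)>0$, for otherwise $du(p)=0$ and $p$ would be critical for $g+u$. By the second equation,
\[ \eps_j^{-1}\phi'(t_j)\longrightarrow \lambda=-\pd_zf(p,0)/u(p).\]
Hence $\phi'(t)=0$, so $t=\pm1$ and $p\in\{\mu,\sigma\}$. Since $(p,0)$ is critical for $g$ but not for $f$, we have $\lambda\neq0$.

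Now consider the Hessian of $f_{\eps_j}$ at $(p_j,z_j)$. Its block tangent to $V$ converges to the Hessian of $g$ at $p$. This is positive on some vector $e$, because $p$ is a minimum or a saddle. The mixed terms $\pd_zd_pf+\eps_j^{-1}\phi'(t_j)\,du$ are bounded. The remaining entry $\pd_z^2f+\eps_j^{-2}\phi''(t_j)u$ tends to $+\infty$, since $\phi''(t_j)\geq|\phi'(t_j)|$ and $\lambda\neq0$. So for large $j$ the Hessian is positive definite on the span of $e$ and $\pd_z$, which proves the claim. \\

Fix such an $\eps$. The critical points of $f_\eps$ in $Y$ form a compact subset of the interior of $Y$, and they miss $D$ by Claim 3. A small perturbation near them gives a Morse function $f'$ whose new critical values differ from those of $g$. By Claim 4, all the new critical points are low. Since $n_2$ and $n_3$ are unchanged and $n_0-n_1+n_2-n_3=0$, the function $f'$ has genus zero. Its restriction to $D$ is $g+u$, which has the critical points of $g$ other than $\mu$ and $\sigma$.

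It remains to compare shadows. Let $v$ be as in Claim 2, with section $\Sigma=\pd H$. The images of $H$ under the forward flow exhaust $S^3\setminus G^+$, and the compact set $k\cup Y$ misses $G^+$. So we may assume that $k\cup Y$ lies in the interior of $H$. Choose a gradient-like field $v'$ for $f'$ that equals $v$ outside $Y$. The new critical points are low and lie in $H$, so $\Sigma$ is also a section for $v'$. No forward $v$-orbit from $k$ meets $Y$, because $Y$ is drained. These are therefore forward $v'$-orbits as well, and the two shadows of $k$ are equal.
\end{proof}

\begin{lemma}\label{nocenter}
Let $k$ be a position with a sliding disk $D$ for $h$. Then some position pass equivalent to $k$ has a sliding disk for $h$ with no centers and with base at the same height as that of $D$.
\end{lemma}
\begin{proof}
Start with a Morse function on $S^3$ that has two critical points and equals $h$ on a slab containing $k\cup D$. For a field that is vertical on this slab, the shadow of $k$ is $k$. Repeated use of Lemma \ref{center} gives a function $f$ of genus zero, equal to $h$ near $k\cup\pd D$, such that $[k]_f$ is the pass equivalence class of $k$ and $f|_D$ has no centers. A closed leaf would enclose a center, so every regular leaf of $D$ is now an arc with ends on $\alpha$.

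Take a generic good field for $f$. Then $G$ misses $k\cup\pd D$ and meets $D$ in finitely many points, which lie on distinct regular leaves. Shorten each of these leaves, along with its neighbors, by pushing one end inward past the point of $G$. This carries $D$ to a sliding disk $D'\subset D\setminus G$ with the same base, and it moves $k$ by an $f$-isotopy to a knot $k'$ missing $G$. By Lemma \ref{shadow}, $\Phi(k')$ is pass equivalent to $k$. Since $\Phi$ is an embedding with $h\circ\Phi=f$, the disk $\Phi(D')$ is as required.
\end{proof}

\section{Escaping from a local minimum}
We can now prove the monotonic simplification theorem. The disk in its proof is found by Thompson's method \cite{thomps} of compressing a thin level.

\begin{thm}\label{mono}
Every position of an mp-small knot can be changed to a bridge position by pass equivalences and moves of Types I and II.
\end{thm}
\begin{proof}
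Suppose that $k$ has a thin level $B$. By induction on width, it suffices to find a pass equivalent position that admits a nonempty sequence of Type I and Type II moves.

Start with $P=B$. As long as $P\setminus k$ is compressible in $S^3\setminus k$, compress it along a curve that avoids the disks added earlier, and keep one of the two resulting spheres. Each step decreases $|P\cap k|$ and keeps it positive. Since the knot is mp-small, the final sphere $P$ bounds a ball that meets $k$ in one unknotted arc $\alpha$. This sphere is the union of a connected subsurface of $B$ and some disks missing $k$. Join the ends of $\alpha$ by an arc $\beta$ in that subsurface. Then $\alpha\cup\beta$ bounds a disk in the ball, transverse to $B$ along $\beta$. After twisting it about $\alpha$ near the critical points of $\alpha$ and perturbing its interior, we obtain a sliding disk with base in $B$.

By Lemma \ref{nocenter}, after a pass equivalence we have a sliding disk $D$ with no centers and with base in $B$. The level $B$ is still thin. There are two cases. \\

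\textbf{Case 1}: $D$ has no saddles. Then $D$ is foliated by arcs parallel to its base that shrink to a single half-center, say a maximum. Slide this maximum down through $D$ until it is just above $B$. It must pass the first critical point above $B$, which is a minimum. Each time it passes a minimum we perform a Type II move, and passing a maximum does not change the vertex of $\Gamma$. \\

\textbf{Case 2}: $D$ has a saddle. A loop of separatrices would enclose a center. So the four separatrices of each saddle end on $\alpha$ and cut $D$ into four sectors. Choose an outermost saddle $\sigma$, so that the three sectors missing the base contain no other saddle. Each of these is foliated by arcs that shrink to a half-center. Two of them are adjacent, and they contain a maximum and a minimum of $k$ respectively.

Slide the maximum down and the minimum up through these sectors until both are very near the height of $\sigma$. As in Case 1, this involves only Type II moves. The level of $\sigma$ is now thick, and what remains of the two sectors is a strict upper disk and a strict lower disk that share one separatrix. A small horizontal push of one disk makes them meet only at the endpoint of that separatrix on $k$. Thus a Type I move is available.
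\end{proof}

\begin{thm}\label{upper}
Let $K$ be the unknot, a 2-bridge knot, a torus knot, or an iterated cable of one of these. Every position $k$ of $K$ is joined to a thin position by a path along which
\[ w\leq w(k)+4b(k)+2,\qquad \tr\leq \tr(k)+2,\qquad b\leq b(k)+1.\]
\end{thm}
\begin{proof}
By (F2) and Theorem \ref{mono}, pass equivalences and moves of Types I and II take $k$ to a bridge position. By (F2), Type I moves then take it to a minimal bridge position, which is thin by (F1). None of these steps increases $w$, $\tr$ or $b$. Replace each pass equivalence by the path from Lemma \ref{finger}.
\end{proof}

The same proof applies to any mp-small knot whose non-minimal bridge positions are stabilized. Combining the two bounds, we have the following.

\begin{cor}
Let $K$ be as in Theorem \ref{upper}. There is a constant $C'$ such that, for all large $b$, the greatest depth of a position of $K$ with at most $b$ maxima lies between $4b-C'$ and $4b+2$. Raising the trunk by $2$ always suffices to reach a thin position of $K$, and for infinitely many local minima it is necessary.
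\end{cor}
\begin{proof}
The upper bounds are given by Theorem \ref{upper}. For every large even $m$, the proof of Theorem \ref{deep} gives a local minimum of trunk $2m$, with at most $m+C_0/4$ maxima and depth at least $4m+2-C_0$, from which every path to a thin position reaches trunk at least $2m+2$. Take $m$ to be the largest even integer with $m+C_0/4\leq b$.
\end{proof}

\end{document}
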